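\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\vph}{\varphi}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Supremum and mean value of quasi-plurisubharmonic\\[3pt]
functions in degenerating families}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the growth of the best constant comparing the supremum and the
mean value of $\omega$-plurisubharmonic functions on the fibres of a K\"ahler
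degeneration with arbitrary central fibre. The growth is logarithmic, and its
coefficient solves an extremal problem for Lelong numbers. We characterize the
degenerations for which the constant is bounded. For reduced irreducible
fibres, boundedness is proved for Hermitian metrics and over any base.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $X$ be a compact irreducible complex space of dimension $n\ge1$ with a
Hermitian form $\omega$. An $\omega$-plurisubharmonic function on $X$ cannot be
large at a point and very negative on average. In other words, the number
\begin{equation}\label{eq:C}
C(X)=\sup\Big\{\sup_X\vph-\frac{\int_X\vph\,\omega^n}{\int_X\omega^n}:\
\vph\in PSH(X,\omega)\Big\}
\end{equation}
is finite. It relates the two usual normalizations of a potential, and so it
enters the a priori estimates for complex Monge--Amp\`ere equations. To use
such estimates in families, one has to answer the following question:
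{\sl How does $C(X_t)$ behave when $X_t$ degenerates to a singular space
$X_0$?}

Di Nezza, Guedj and Guenancia \cite[Conjecture 3.1]{DGG} conjectured that
$C(X_t)$ stays bounded in a K\"ahler family over a disc whose fibres are all
reduced and irreducible. They proved this in several cases, and the conjecture
was later confirmed by Ou \cite{Ou}. The Hermitian analogue was considered by
Pan \cite{P1} under additional geometric assumptions. As observed in
\cite{DGG}, some condition on $X_0$ is necessary.

\begin{example}\label{ex:conic}
Let $X_t=\{z_0z_1=tz_2^2\}\subset\PP^2$, with the Fubini--Study form. The
supremum of $\log(|z_0|/|z|)$ over $X_t$ tends to $0$, while on about half of
$X_t$ this function is close to $\log|t|$. Hence
$C(X_t)\ge(\frac12+o(1))\log\frac1{|t|}$.
\end{example}

Reducible central fibres are the rule in the study of stable limits and of
Calabi--Yau degenerations. For polarized semistable families, the estimates of
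Y.~Li \cite{L1} lead to $C(X_t)=O(\log\frac1{|t|})$. To our knowledge, the exact
growth has been neither found nor conjectured.

We answer the question for all one-parameter K\"ahler degenerations. The total
space and the general fibre may be singular, the central fibre may be reducible
and non-reduced, and no projectivity is assumed. To state the answer in the
simplest case, let the total space be smooth and let $X_0=\sum E_i$ be a reduced
divisor with simple normal crossings. Denote by $w_i$ the fraction of the volume
of $X_0$ carried by $E_i$. Then
\begin{equation}\label{eq:intro}
\lim_{t\to0}\frac{C(X_t)}{\log(1/|t|)}
=\sup_\Phi\Big(\sum_iw_i\,\nu_i(\Phi)-\min_i\nu_i(\Phi)\Big).
\end{equation}
Here $\Phi$ runs over the $\omega$-plurisubharmonic functions defined near $X_0$
in the total space, and $\nu_i(\Phi)$ is the generic Lelong number of $\Phi$
along $E_i$. In general the formula holds on a semistable model
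(Theorem~\ref{theo:main}).

The right hand side of (\ref{eq:intro}) is the best constant in an inequality
of Izumi type. For polarized families it is the non-Archimedean counterpart of
(\ref{eq:C}), which is finite by the compactness theorem of Boucksom, Favre and
Jonsson \cite{BFJ1}. Local inequalities of this kind can be found in
\cite{BBEGZ} and \cite{P2}. The constant can be irrational even for a polarized
family of surfaces (Example~\ref{ex:irr}).

It follows that there is no intermediate growth: either $C(X_t)$ is bounded, or
it is asymptotic to a positive multiple of $\log\frac1{|t|}$. The first case
occurs exactly when the central fibre is irreducible after a suitable base
change and normalization (Corollary~\ref{cor:crit}). This uses a form of the
conjecture from \cite{DGG} which we prove for arbitrary convergent sequences of
cycles in a Hermitian space (Theorem~\ref{theo:bounded}). For K\"ahler families
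over a disc, that statement is the known one.

The main difficulty in (\ref{eq:intro}) is the upper bound. A function given on
a single fibre $X_t$ has no Lelong numbers along $X_0$, so one has to produce a
function on the total space from a sequence of unrelated functions on the
fibres. In the polarized case, fibrewise potentials can be handled through
holomorphic sections and Bergman kernels, as in \cite{L2}. For a general
K\"ahler class there are no sections. We use instead the largest function with
prescribed lower bounds on its Lelong numbers, and prove that it has an
orthogonality property on every fibre close to $X_0$. This property is an
analogue of the one in \cite{BFJ2}. The device used to obtain it, an envelope
with a smoothed logarithmic obstacle, is adapted from the work of Witt Nystr\"om
on compact manifolds \cite{WN1}, \cite{WN2}.

\medskip
Section~\ref{sec:pre} collects the facts we use, and Section~\ref{sec:irr}
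treats irreducible limits. In Section~\ref{sec:levels} we attach to a function
on a fibre a finite set of numbers, its levels. In Section~\ref{sec:extr} the
limits of levels are realized as Lelong numbers. The main theorem and the
examples are in Section~\ref{sec:main}, and Section~\ref{sec:open} lists what
remains open.

\section{Preliminaries}\label{sec:pre}

We normalize $d^c$ by $dd^c\log|z|=\delta_0$ on $\C$, and write
$\alpha_v=\alpha+dd^cv$. A quasi-plurisubharmonic function $v$ is
{\it $\alpha$-psh} if $\alpha_v\ge0$. All complex spaces are reduced.

For a compact irreducible space $X$, the class $PSH(X,\omega)$ consists of the
$\omega$-psh functions on $X_{reg}$ that are bounded above and are not
identically $-\infty$. Requiring them to extend locally to an ambient manifold
does not change $C(X)$. Indeed, let $\rho$ be an $\omega$-psh function in this
stronger sense with poles along $X_{sing}$. By \cite{FN}, the functions
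$(1-\eps)\vph+\eps\rho$ are of the stronger type, and their suprema and means
tend to those of $\vph$ as $\eps\to0$.

\subsection{Regularization and contact sets}

We use freely the Bedford--Taylor theory of locally bounded plurisubharmonic
functions, including the comparison principle on compact K\"ahler manifolds, see
\cite{BT}, \cite{GZ}. A function has {\it analytic singularities} if locally it
equals $\kappa\log\sum|g_j|+O(1)$, where $\kappa>0$ and the $g_j$ generate a
coherent ideal sheaf.

\begin{theorem}[Demailly \cite{D}]\label{theo:reg}
Let $\alpha$ be a smooth closed real $(1,1)$-form on a Hermitian manifold
$(M,\theta)$, and let $\alpha_v\ge\lambda\theta$ with $\lambda>0$. For any open
$M'\Subset M$ and $\delta>0$ there is an $\alpha$-psh function $v'\ge v$ on $M'$
with analytic singularities whose Lelong numbers differ from those of $v$ by at
most $\delta$.
\end{theorem}

This is stated in \cite{D} for compact $M$. The proof glues finitely many local
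approximations and applies on any relatively compact open set.

\begin{theorem}[Di Nezza and Trapani \cite{DT}]\label{theo:contact}
Let $\alpha$ be a smooth closed real $(1,1)$-form on an $m$-dimensional complex
manifold, $v$ a locally bounded $\alpha$-psh function, and $G\ge v$ a smooth
function. Then $\alpha_v^m=\alpha_G^m$ on the set $\{v=G\}$.
\end{theorem}

The result of \cite{DT} concerns compact K\"ahler manifolds, and the local
statement reduces to it. After adding a local potential, $v$ is a bounded
plurisubharmonic function on a ball. Gluing it to $A\log|z|+B$ outside a smaller
ball gives a bounded quasi-plurisubharmonic potential on $\PP^m$, and $G$ extends
from the smaller ball to a smooth majorant.

\subsection{Convergent sequences of analytic sets}\label{ssec:cycles}

Let $X_k$ and $X$ be compact analytic subsets of pure dimension $n$, contained
in a fixed compact part of a complex space. We write $X_k\to X$ if the
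integration currents $[X_k]$ converge to $[X]$; thus every component of the limit
has multiplicity one. The following facts are standard, see \cite{Ch}.

The sets $X_k$ converge to $X$ in the Hausdorff sense. Call a product of balls
$U'\times U''\subset\C^n\times\C^{m-n}$ in a local embedding an {\it adapted
chart} if $X$ does not meet $\overline{U'}\times\partial U''$. In such a chart,
$X$ and the sets $X_k$ with $k$ large are branched coverings of $U'$ with the
same number of sheets. Around a regular point of $X$ there is an adapted chart
with one sheet, in which the $X_k$ are graphs of convergent holomorphic maps. At
any point of $X$, in generic linear coordinates, the projection onto each
coordinate $n$-plane defines arbitrarily small adapted charts.

\subsection{Degenerations and their models}\label{ssec:models}

A {\it K\"ahler degeneration} is a proper surjective holomorphic map $\pi$ from
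an irreducible $(n+1)$-dimensional complex space $\cX$ with a K\"ahler form
$\omega$ to a disc centred at $0$, such that $X_t=\pi^{-1}(t)$ is irreducible for
$t\ne0$.

We apply resolution of singularities and the semistable reduction theorem
\cite{KKMS}, whose toroidal proof is valid in the analytic setting. After
shrinking the disc, we get an integer $N\ge1$, a manifold $\cY$, a proper map
$\tau$ from $\cY$ to a disc, and a map $f:\cY\to\cX$ with $\pi\circ f=\tau^N$,
such that
\begin{enumerate}
\item[(a)] for $t\neq0$, the fibre $Y_t=\tau^{-1}(t)$ is a connected manifold and
$f:Y_t\to X_{t^N}$ is a modification;
\item[(b)] the divisor of $\tau$ is $Y_0=\sum_iE_i$, reduced and with simple
normal crossings.
\end{enumerate}
We call $\cY$ a {\it semistable model of order $N$}. The semipositive form
$f^*\omega$ will again be denoted by $\omega$. Since $\cY$ is obtained from $\cX$
by blow-ups and a base change, near $Y_0$ there are a K\"ahler form $\theta$ and
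a quasi-plurisubharmonic function $\rho$ with
\begin{equation}\label{eq:rho}
\omega+dd^c\rho\ge\theta .
\end{equation}
Rescaling the parameter, we assume that everything is defined over a
neighbourhood of the closed unit disc $\overline\D$. We set
$$L=L(t)=\log(1/|t|).$$

Let $\ell_i\le0$ be the logarithm of the norm of the canonical section of
$\mathcal O(E_i)$ in a smooth metric, and let $\Theta_i$ be the curvature form.
Then
$$dd^c\ell_i=[E_i]-\Theta_i,\qquad \sum_i\ell_i=\log|\tau|+O(1).$$
For a quasi-plurisubharmonic function $\Phi$ near $Y_0$, let $\nu_i(\Phi)$ be its
generic Lelong number along $E_i$. By Siu's decomposition theorem,
\begin{equation}\label{eq:siu}
\Phi\le\sum_i\nu_i(\Phi)\,\ell_i+O(1)\quad\text{near }Y_0 .
\end{equation}

The next lemma will be used on $\cY$ and on its blow-ups, so multiplicities are
allowed in it.

\begin{lemma}\label{lem:int}
Let $\tau$ be a proper map from an $(n+1)$-dimensional manifold $\cZ$ to a disc,
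with fibres $Z_t$, and let its divisor $\sum b_jF_j$ have simple normal crossing
support. Define $\ell_j$ for $F_j$ as above. Then for any smooth $(n,n)$-form
$\beta$ on $\cZ$,
$$\lim_{t\to0}\frac1L\int_{Z_t}\ell_j\,\beta=-\int_{F_j}\beta .$$
\end{lemma}

\begin{proof}
We have $\sum b_i\ell_i=-L+O(1)$ on $Z_t$, so $\ell_j/L$ is uniformly bounded
there. Away from the pairwise intersections of the components, it tends uniformly
to $-1/b_j$ near $F_j$ and to $0$ near the other components. Furthermore,
$[Z_t]\to\sum b_i[F_i]$. In particular, the volume of $Z_t$ in a small
neighbourhood of the intersections is uniformly small. The claim follows.
\end{proof}

\section{The case of irreducible limits}\label{sec:irr}

In this section $\omega$ is any Hermitian form on the ambient complex space.
Recall the following alternative \cite[Theorem 3.2.12]{H}: a sequence of
nonpositive plurisubharmonic functions on a domain either tends to $-\infty$
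locally uniformly, or has a subsequence converging in $L^1_{loc}$.

\begin{lemma}\label{lem:comp}
Let $X_k\to X$, with $X_k$ irreducible, and let $\psi_k\in PSH(X_k,\omega)$ be
nonpositive. Suppose that for every irreducible component $E$ of $X$ there are
regular points $p_k\in X_k$ with $\inf_k\psi_k(p_k)>-\infty$, all of whose cluster
points lie on $E$ and on no other component of $X$. Then
$$\limsup_{k\to\infty}\int_{X_k}|\psi_k|\,\omega^n<\infty .$$
\end{lemma}

\begin{proof}
It suffices to bound the integrals along a subsequence of any given subsequence.
In an adapted chart $U'\times U''$, choose a bounded smooth function $h\le0$ with
$dd^ch\ge\omega$. For $z'\in U'$, let $M_k(z')$ and $S_k(z')$ be the maximum and
the sum of the values of $\psi_k+h$ at the points of $X_k$ above $z'$. These are
nonpositive plurisubharmonic functions outside the branch locus, so they extend
to $U'$. At every regular point of $X_k$ above $z'$ we have
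$\psi_k+h\le M_k(z')$.

Call a point of $X_{reg}$ {\it good} if it has a neighbourhood $W$ in the ambient
space such that $\int_{X_k\cap W}|\psi_k|\,\omega^n$ is bounded for large $k$.
Call it {\it bad} if it has a neighbourhood $W$ with
$\sup_{X_k\cap W}\psi_k\to-\infty$. The good points and the bad points form
disjoint open sets. Cover $X_{reg}$ by countably many one-sheeted charts. By the
above alternative and a diagonal argument, we may assume that each point of
$X_{reg}$ is good or bad.

Let $E$ be a component of $X$. The set $E\cap X_{reg}$ is connected. Suppose that
it consists of bad points. We may assume $p_k\to p$. Take an adapted chart around
$p$ that meets no other component of $X$, and a closed ball $B\subset U'$ disjoint
from the branch locus of $X$. All points of $X$ above $B$ are bad, so
$M_k\to-\infty$ uniformly on $B$. By the alternative, $M_k\to-\infty$ locally
uniformly on $U'$. This contradicts the lower bound for $\psi_k(p_k)$. Thus all
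points of $X_{reg}$ are good.

Now take any adapted chart, with projection $q$ onto $U'$. The sequence $S_k$ is
bounded in $L^1$ on a ball disjoint from the branch locus of $X$, and hence it is
bounded in $L^1_{loc}(U')$. This bounds the integrals of $|\psi_k|\,q^*dV$ over
the part of $X_k$ above any compact subset of $U'$. Near a given point of $X$, the
form $\omega^n$ is dominated by a multiple of the sum of the forms $q^*dV$ over
the coordinate projections $q$, and all of these can be assumed adapted. Since $X$
is compact, the lemma follows.
\end{proof}

\begin{theorem}\label{theo:bounded}
If $X_k\to X$, where $X_k$ and $X$ are irreducible, then
$\limsup_kC(X_k)<\infty$.
\end{theorem}

\begin{proof}
Take any $\psi_k\in PSH(X_k,\omega)$ with $\sup\psi_k=0$, choose regular points
$p_k$ with $\psi_k(p_k)\ge-1$, and apply Lemma~\ref{lem:comp}.
\end{proof}

The fibres of a proper flat map form a continuous family of cycles. Therefore
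$C(X_t)$ is locally bounded in every proper flat Hermitian family with reduced
irreducible fibres, over a base of any dimension.

\section{Levels of functions on the fibres}\label{sec:levels}

In this section and the next one, $\cY$ is a semistable model and $\theta$ is an
arbitrary K\"ahler form on it. The letter $A$ denotes various constants that
depend neither on $t$ nor on the function given on $Y_t$.

Cover $Y_0$ by the interiors of finitely many closed coordinate polydiscs
$P=\{\max_j|z_j|\le r\}$ in which $\tau=z_0\cdots z_p$; here $r$ and $p$ depend on
$P$. We include, for each $i$, a polydisc with $p=0$ centred on $E_i$. If $E_i$ is
given in $P$ by $z_j=0$, consider the subset of $P$ on which $|z_l|=r$ for all
$l\le p$, $l\ne j$. Let $K_i$ be the union of these subsets over all $P$. It is a
compact set that meets no $E_j$ with $j\neq i$. Hence
\begin{equation}\label{eq:K}
\ell_i=-L+O(1),\qquad \ell_j=O(1)\quad(j\ne i)\qquad\text{on }K_i\cap Y_t .
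\end{equation}
For small $t$, the volume of $K_i\cap Y_t$ is bounded away from zero.

If $\psi$ is $B\theta$-psh on $Y_t$, with $B>0$ and $t\ne0$ small, then
\begin{equation}\label{eq:max}
\sup_{Y_t}\psi\le\max_i\sup_{K_i\cap Y_t}\psi+AB .
\end{equation}
Indeed, after adding $AB|z|^2$ in a polydisc $P$, we may assume that $\psi$ is
plurisubharmonic there. Suppose that at a point of $P\cap Y_t$ two of the
coordinates $z_0,\dots,z_p$, say $z_j$ and $z_l$, have modulus less than $r$.
Replacing them by $\zeta z_j$ and $z_l/\zeta$ gives an annulus in $P\cap Y_t$. By
the maximum principle, $\psi$ is at least as large at a point where one more
coordinate has modulus $r$. After at most $p$ steps we reach one of the $K_i$.

\begin{definition}
The {\it levels} of a function $\vph\in PSH(Y_t,\theta)$ with $\sup\vph=0$ are the
nonnegative numbers
$$x_i(\vph)=-\frac1L\,\sup_{K_i\cap Y_t}\vph .$$
\end{definition}

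They describe $\vph$ up to a term bounded in $L^1$. The last part of the next
proof is the usual argument for Izumi's inequality, cf.\ \cite{BBEGZ},
\cite{BFJ1}, \cite{L1}.

\begin{proposition}\label{prop:levels}
For all small $t\ne0$ and all $\vph\in PSH(Y_t,\theta)$ with $\sup\vph=0$, the
levels $x_i=x_i(\vph)$ and the function $\psi=\vph-\sum x_i\ell_i$ satisfy
$$\max_ix_i\le A,\qquad \min_ix_i\le A/L,\qquad \psi\le A,\qquad
\int_{Y_t}|\psi|\,\theta^n\le A .$$
\end{proposition}

\begin{proof}
The second inequality is (\ref{eq:max}) applied to $\vph$. Put $R=1+\max x_i$ and
$\alpha=\theta-\sum x_i\Theta_i$. On $Y_t$ we have
$\alpha_\psi=\theta_\vph\ge0$, so $\psi$ is $AR\,\theta$-psh. By (\ref{eq:K}),
$|\sup_{K_i\cap Y_t}\psi|\le AR$ for every $i$. Then (\ref{eq:max}) gives
$\psi\le AR$. Along any sequence $t_k\to0$ we have $Y_{t_k}\to Y_0$, and
Lemma~\ref{lem:comp} applies to the functions $(\psi-AR)/(AR)$, with points
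$p_k\in K_i$. Therefore
$$\int_{Y_t}|\psi|\,\theta^n\le AR$$
for all small $t$. It remains to bound $R$.

Since $\ell_j\le0$ and $dd^c\ell_j=-\Theta_j$ on $Y_t$,
$$0\ge\int_{Y_t}\ell_j\,\alpha_\psi\wedge\theta^{n-1}
=\int_{Y_t}\ell_j\,\alpha\wedge\theta^{n-1}
-\int_{Y_t}\psi\,\Theta_j\wedge\theta^{n-1},$$
and the last integral is $O(R)$. Suppose that $R\to\infty$ along a sequence with
$t\to0$. We may assume that $x_i/R\to y_i$, where $\min y_i=0$ and $\max y_i=1$.
Dividing by $RL$ and using Lemma~\ref{lem:int}, we get
$$\sum_iy_i\int_{E_j}\Theta_i\wedge\theta^{n-1}\le0\quad\text{for all }j .$$
If $y_j=0$, the left hand side equals
$\sum_{i\ne j}y_i\int_{E_i\cap E_j}\theta^{n-1}$, so $y_i=0$ whenever $E_i$ meets
$E_j$. As $Y_0$ is connected, all the $y_i$ vanish, which is a contradiction.
\end{proof}

\section{Extremal functions for prescribed Lelong numbers}\label{sec:extr}

Fix nonnegative numbers $x_i$, and let
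$$\alpha=\theta-\sum_ix_i\Theta_i,\qquad \Omega=\tau^{-1}(\D),\qquad
V=\int_{Y_t}\theta^n=\int_{Y_t}\alpha^n .$$
The constants $A$ may now depend on the $x_i$. A function $v$ is $\alpha$-psh
exactly when $v+\sum x_i\ell_i$ is $\theta$-psh and has generic Lelong number at
least $x_i$ along each $E_i$. We consider the extremal function
$$u=\sup\{v:\ v\text{ is $\alpha$-psh on }\Omega,\ v\le0\}.$$

Put $a=\max x_i$ and $b=a\log|\tau|-\sum x_i\ell_i-\mathrm{const}$, where the
constant is chosen so that $b\le0$ on $\Omega$. Then
$\alpha_b=\theta+\sum(a-x_i)[E_i]\ge\theta$. Thus the family defining $u$ is not
empty. It contains the upper regularization of $u$, so $u$ is $\alpha$-psh, and
\begin{equation}\label{eq:bu}
-aL-A\le b\le u\le0\quad\text{on }Y_t,\quad 0<|t|<1 .
\end{equation}

For a bounded quasi-plurisubharmonic function $v$ on $Y_t$, set
$$I_t(v)=-\int_{Y_t}v\,\alpha_v^n .$$
Integration by parts gives
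\begin{equation}\label{eq:diff}
I_t(v)-I_t(v')=\int_{Y_t}(v'-v)\Big(\alpha_v^n+(\alpha_{v'}-\alpha)\wedge
\sum_{j=0}^{n-1}\alpha_v^j\wedge\alpha_{v'}^{n-1-j}\Big).
\end{equation}
We have $-A\theta\le\alpha\le A\theta$, and $\alpha$ is cohomologous to $\theta$ on
$Y_t$. So if both $v$ and $v'$ are $\alpha$-psh, then
\begin{equation}\label{eq:lip}
|I_t(v)-I_t(v')|\le A\sup_{Y_t}|v-v'| .
\end{equation}

\begin{proposition}\label{prop:orth}
$I_t(u)=o(L)$ as $t\to0$.
\end{proposition}

Since $I_t(u)\ge0$, this is a consequence of the following two lemmas.

\begin{lemma}\label{lem:lim}
The ratio $I_t(u)/L$ has a limit as $t\to0$.
\end{lemma}

\begin{proof}
Fix $0<\lambda<1$. Theorem~\ref{theo:reg}, applied to $(1-\lambda)u+\lambda b$,
gives an $\alpha$-psh function $v$ with analytic singularities on
$\{|\tau|<3/4\}$ such that $v\ge u+\lambda b$.

For large $B$, the $\alpha$-psh function $h=b+B\log(4|\tau|)$ exceeds $v$ near
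$\{|\tau|=1/2\}$. The function equal to $\max\{v,h\}$ for $|\tau|<1/2$ and to $h$
elsewhere is then $\alpha$-psh and bounded above on $\Omega$. By the definition of
$u$, we get $v\le u+O(1)$ for $|\tau|<1/2$. Together with (\ref{eq:bu}) and
(\ref{eq:lip}), this shows that
\begin{equation}\label{eq:uv}
|I_t(u)-I_t(v)|\le A\lambda L+O(1),
\end{equation}
with $A$ independent of $\lambda$.

The poles of $v$ lie in $Y_0$. Take a log resolution $\cZ\to\cY$ of its ideal and
of $Y_0$, obtained by blow-ups above $Y_0$. Near its central fibre, $\cZ$ has a
K\"ahler form $\theta'$, and $v=v'+O(1)$, where $v'$ is a linear combination of the
functions $\ell_j$ from Lemma~\ref{lem:int}. Outside the central fibre,
$\alpha_{v'}$ coincides with a form $\beta$ that is smooth on $\cZ$. The forms
$\pm\alpha$ and $\pm\beta$ are bounded by a multiple of $\theta'$, and the
integrals of $\alpha_v^j\wedge(\theta')^{n-j}$ over $Y_t$ do not depend on $t$.
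Hence (\ref{eq:diff}) gives
$$I_t(v)=-\int_{Y_t}v'\beta^n+O(1).$$
By Lemma~\ref{lem:int}, $I_t(v)/L$ has a finite limit. Since $\lambda$ in
(\ref{eq:uv}) is arbitrary, so does $I_t(u)/L$.
\end{proof}

\begin{lemma}\label{lem:liminf}
$\liminf_{t\to0}I_t(u)/L\le0$.
\end{lemma}

\begin{proof}
Let $g$ be a smooth radial subharmonic function on $\C$ equal to $\log|t|$ for
$|t|\ge1$. For $0<r<1$ put $g_r(t)=g(t/r)+\log r$. These functions decrease to
$\log|t|$ as $r\downarrow0$, they satisfy $\log r-A\le g_r\le0$ on $\D$, and
$\gamma_r=dd^cg_r$ is a smooth probability measure on $\{|t|\le r\}$. Fix $\eps>0$
and set
$$G_r=\eps\,g_r\circ\tau,\qquad
U_r=\sup\{v:\ v\text{ is $\alpha$-psh on }\Omega,\ v\le G_r\}.$$
The function $U_r$ is $\alpha$-psh, and
\begin{equation}\label{eq:Ur}
u+G_r\le U_r\le\min\{u,G_r\}.
\end{equation}
As $r\downarrow0$, it decreases to an $\alpha$-psh function $U_0$ with
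$u\le U_0-\eps\log|\tau|\le0$ outside $Y_0$. The middle term is $\alpha$-psh there
and bounded above, so it extends across $Y_0$ and does not exceed $u$. Therefore
\begin{equation}\label{eq:U0}
U_0=u+\eps\log|\tau| .
\end{equation}

All Monge--Amp\`ere products below are taken on $\Omega\setminus Y_0$, where the
potentials are locally bounded. By balayage \cite{BT}, $\alpha_{U_r}^{n+1}$ vanishes
outside the contact set $\Lambda_r=\{U_r=G_r\}\setminus Y_0$. So
Theorem~\ref{theo:contact} gives
\begin{equation}\label{eq:MA}
\alpha_{U_r}^{n+1}={\bf 1}_{\Lambda_r}
\big(\alpha^{n+1}+(n+1)\eps\,\tau^*\gamma_r\wedge\alpha^n\big).
\end{equation}
In particular, this measure has finite mass near $Y_0$. The same is true for
$\alpha_u^{n+1}$.

For $r\ge0$, let $S_r=\sum_{j=0}^n\alpha_{U_r}^j\wedge\alpha_u^{n-j}$. This positive
current differs from $(n+1)\alpha^n$ by a $dd^c$-exact one, so $\tau_*S_r$ is the
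constant $(n+1)V$. Let $\chi$ be a smooth function with compact support in $\D$
such that $0\le\chi\le1$ and $\chi=1$ near $0$; we regard it as a function on
$\Omega$ as well. We claim that for $r>0$,
\begin{equation}\label{eq:parts}
\int\chi\,\big(\alpha_{U_r}^{n+1}-\alpha_u^{n+1}\big)
=\int(U_r-u)\,dd^c\chi\wedge S_r .
\end{equation}
Indeed, let $\eta_m=\eta(m^{-1}\log|t|)$, where $\eta$ is a smooth increasing
function equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. With
$\chi\eta_m$ in place of $\chi$, the identity is an integration by parts. The
difference $U_r-u$ is bounded by (\ref{eq:Ur}), the total variation of $dd^c\eta_m$
on $\D$ is $O(1/m)$, and $\tau_*S_r$ is constant. Hence the term containing
$dd^c\eta_m$ tends to $0$ as $m\to\infty$, which proves the claim.

Now let $r\downarrow0$. By (\ref{eq:U0}) and the monotone convergence theorem of
Bedford and Taylor, the right hand side of (\ref{eq:parts}) tends to
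$$\eps\int\log|\tau|\,dd^c\chi\wedge S_0
=(n+1)\eps V\int_\D\log|t|\,dd^c\chi=(n+1)\eps V .$$
Denote $m_r(t)=\int_{\Lambda_r\cap Y_t}\alpha^n$. Since $\alpha_u^{n+1}\ge0$,
relations (\ref{eq:MA}) and (\ref{eq:parts}) and Fubini's theorem imply
$$\liminf_{r\to0}\int m_r\,d\gamma_r\ge V-\frac A\eps\int\chi\,\theta^{n+1}.$$
The left hand side does not depend on $\chi$, whose support can be arbitrarily
small. So there are points $t_r$ with $0<|t_r|\le r$ and $m_r(t_r)\ge V-o(1)$ as
$r\to0$.

Let $v$ be the restriction of $U_r-G_r$ to $Y_{t_r}$. It is $\alpha$-psh because
$G_r$ is constant on the fibres, and $u\le v\le0$. By Theorem~\ref{theo:contact} on
$Y_{t_r}$, the measure $\alpha_v^n$ has mass $m_r(t_r)$ on $\{v=0\}$. Its total mass
is $V$, so its mass on $\{v<0\}$ is $o(1)$. In view of (\ref{eq:bu}), this gives
$I_{t_r}(v)=o(L(t_r))$. Finally, by (\ref{eq:Ur}),
$$0\le v-u\le-G_r\le\eps\,(L(t_r)+A),$$
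and (\ref{eq:lip}) yields $I_{t_r}(u)\le(A\eps+o(1))\,L(t_r)$, with $A$ independent
of $\eps$. This proves the lemma.
\end{proof}

We can now pass from the fibres to the total space.

\begin{theorem}\label{theo:real}
Let $t_k\to0$, $t_k\neq0$, and let $\vph_k\in PSH(Y_{t_k},\theta)$ satisfy
$\sup\vph_k=0$ and $x_i(\vph_k)\to x_i$ for all $i$. Then there is a $\theta$-psh
function $\Phi$ on $\Omega$ such that $\nu_i(\Phi)=x_i$ for all $i$.
\end{theorem}

\begin{proof}
Let $u$ be the extremal function for the numbers $x_i$, and put
$\Phi=u+\sum x_i\ell_i$. We have to show that all $\nu_i(u)$ vanish. Suppose that
$\nu_i(u)=4\delta>0$ for some $i$. We work on $Y_t$ with $t=t_k$ and $k$ large. By
(\ref{eq:siu}) and (\ref{eq:K}),
\begin{equation}\label{eq:deep}
u\le-4\delta L+A\quad\text{on }K_i\cap Y_t .
\end{equation}

The function $\psi_k=\vph_k-\sum_jx_j\ell_j$ is $\alpha$-psh on $Y_t$. By
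Proposition~\ref{prop:levels} and the convergence of the levels,
$$\psi_k\le o(L),\qquad \int_{Y_t}|\psi_k|\,\theta^n=o(L).$$
Consequently the set $Q_k=K_i\cap Y_t\cap\{\psi_k\ge-\delta L\}$ has volume at least
$\kappa$, where $\kappa>0$ does not depend on $k$.

Fix $0<\lambda<1$ with $\lambda a\le\delta/2$, and put
$$v=(1-\lambda)\max\{\psi_k,u\}+\lambda b,\qquad
D_k=\{u<v-2\delta L\}\subset Y_t .$$
The function $v$ is bounded, $\alpha_v\ge\lambda\theta$, and $v\le o(L)$. In
particular, $u\le-\delta L$ on $D_k$. On $Q_k$ we have $v\ge-\frac32\delta L-A$ by
(\ref{eq:bu}), so $Q_k\subset D_k$ by (\ref{eq:deep}). The comparison principle on
$Y_t$ gives
$$\lambda^n\kappa\le\int_{D_k}\alpha_v^n\le\int_{D_k}\alpha_u^n
\le\frac{I_t(u)}{\delta L}\,,$$
which contradicts Proposition~\ref{prop:orth}.
\end{proof}

\section{The case of arbitrary degenerations}\label{sec:main}

Let $(\cX,\omega)$ be a K\"ahler degeneration and $\cY$ a semistable model of order
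$N$. The numbers
$$w_i=\int_{E_i}\omega^n\Big/\int_{Y_t}\omega^n$$
are nonnegative and their sum is $1$. For a quasi-plurisubharmonic function $\Phi$
near $Y_0$, put
$$\nu(\Phi)=\sum_iw_i\,\nu_i(\Phi),\qquad \sigma(\Phi)=\min_i\nu_i(\Phi).$$
The first quantity is a generalized Lelong number, namely the normalized mass of
$dd^c\Phi\wedge\omega^n$ on $Y_0$. The second one is the largest $\sigma$ for which
$\Phi\le\sigma\log|\tau|+O(1)$.

\begin{definition}
The {\it Izumi constant} of $(\cY,\omega)$ is
$$c=\sup\{\nu(\Phi)-\sigma(\Phi):\ \Phi\text{ is $\omega$-psh near }Y_0\}.$$
\end{definition}

\begin{theorem}\label{theo:main}
The constant $c$ is finite, and
$$\lim_{t\to0}\frac{C(X_t)}{\log(1/|t|)}=\frac cN .$$
\end{theorem}

\begin{proof}
The modification $f$ identifies $PSH(X_{t^N},\omega)$ with $PSH(Y_t,\omega)$ and
preserves suprema and means. So we have to prove that $C(Y_t)/L\to c$, where
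$C(Y_t)$ is defined by (\ref{eq:C}) with the semipositive form $\omega$. Let
$\theta$ and $\rho$ be as in (\ref{eq:rho}).

\smallskip
{\it Lower bound.} Let $\Phi$ be $\omega$-psh near $Y_0$. Applying
Theorem~\ref{theo:reg} to $(1-\lambda)\Phi+\lambda\rho$ with small $\lambda$, we get
an $\omega$-psh function $\Phi'$ with analytic singularities whose numbers
$\nu_i(\Phi')$ are as close to $\nu_i(\Phi)$ as we wish. The difference
$\Phi'-\nu_i(\Phi')\ell_i$ is bounded near a general point of $E_i$, so
$$\sup_{Y_t}\Phi'\ge-\sigma(\Phi')L-O(1)$$
for all small $t$. By (\ref{eq:siu}) and Lemma~\ref{lem:int}, the mean of $\Phi'$
over $Y_t$ is at most $-\nu(\Phi')L+o(L)$. Hence $\liminf C(Y_t)/L\ge c$.

\smallskip
{\it Upper bound.} Let $t_k\to0$ and $\vph_k\in PSH(Y_{t_k},\omega)$ with
$\sup\vph_k=0$. These functions are psh with respect to each of the K\"ahler forms
$\omega+\eps\theta$, $\eps>0$, and their levels do not depend on the form. By
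Proposition~\ref{prop:levels}, the levels are bounded by a constant independent of
the sequence. Passing to a subsequence, we may assume that $x_i(\vph_k)\to x_i$, and
then $\min x_i=0$. By the same proposition and Lemma~\ref{lem:int}, the mean of
$\vph_k$ equals
$$-L\sum_iw_ix_i+o(L).$$
This shows that $\limsup C(Y_t)/L$ is finite, and so is $c$. It remains to check
that $\sum w_ix_i\le c$.

For every $\eps>0$, Theorem~\ref{theo:real} provides an $(\omega+\eps\theta)$-psh
function $\Phi_\eps$ with $\nu_i(\Phi_\eps)=x_i$. By (\ref{eq:rho}), the function
$(\Phi_\eps+\eps\rho)/(1+\eps)$ is $\omega$-psh. Its generic Lelong numbers tend to
$x_i$ as $\eps\to0$, and the required inequality follows.
\end{proof}

Let $\cX'$ be the normalization of the space obtained from $\cX$ by the base change
$t\mapsto t^N$, and let $X'_t$ be its fibres.

\begin{corollary}\label{cor:crit}
The following conditions are equivalent:
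\begin{enumerate}
\item[(i)] $C(X_t)$ is bounded as $t\to0$;
\item[(ii)] $C(X_t)=o(\log\frac1{|t|})$ along some sequence $t\to0$;
\item[(iii)] $X_0'$ is irreducible.
\end{enumerate}
\end{corollary}

\begin{proof}
The map $f$ is the composition of a modification $\cY\to\cX'$ and a finite map.
Since $\cX'$ is normal, the modification is an isomorphism above the general point
of each component of $X'_0$. Thus these components have multiplicity one and
correspond bijectively to the $E_i$ with $w_i>0$.

Clearly (i) implies (ii). If (ii) holds, then $c=0$ by Theorem~\ref{theo:main}. This
means that for every $\omega$-psh function $\Phi$, the numbers $\nu_i(\Phi)$ with
$w_i>0$ are all equal. If $w_1>0$ and $w_2>0$, this cannot be true for both $\rho$
and $\rho+\delta\ell_1$, which are $\omega$-psh for small $\delta>0$. So (iii) holds.

Finally, (iii) implies that $X'_t\to X'_0$ in the sense of
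Section~\ref{ssec:cycles}, with an irreducible limit. Applying
Theorem~\ref{theo:bounded} to a Hermitian form on $\cX'$ that dominates the pullback
of $\omega$, we get (i).
\end{proof}

\begin{example}
Boundedness is not determined by the central fibre. The families of conics
$$z_0^2=tz_1z_2\qquad\text{and}\qquad z_0^2=t(z_1^2+tz_2^2)$$
degenerate to the same double line. The substitution $t=s^2$, $z_0=sy$ gives their
normalized base changes $y^2=z_1z_2$ and $y^2=z_1^2+s^2z_2^2$. So $C(X_t)$ is bounded
in the first family and grows logarithmically in the second one.
\end{example}

\begin{example}
Let $X_t=\{F_1\cdots F_m=tH\}\subset\PP^2$, $m\ge2$, where $F_i$ and $H$ are general
forms of degrees $d_i$ and $d=\sum d_i$. This family is semistable, with
$E_i=\{F_i=0\}$ and $w_i=d_i/d$ for the Fubini--Study form. Let $\Phi$ be
$\omega$-psh. Subtracting $\sigma(\Phi)\log|t|$, we may assume that $\nu_j(\Phi)=0$
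for some $j$. The positive current $\omega_\Phi-\sum\nu_i(\Phi)[E_i]$ does not charge
$E_j$, so its degree on $E_j$ is nonnegative:
$$d_j-\sum_{i}\nu_i(\Phi)\,d_id_j\ge0 .$$
Thus $\nu(\Phi)\le1/d$, with equality for $\Phi=d_1^{-1}\log(|F_1|/|z|^{d_1})$.
Therefore $C(X_t)\sim\frac1d\log\frac1{|t|}$. In the same way, the bound in
Example~\ref{ex:conic} is sharp.
\end{example}

\begin{example}\label{ex:irr}
Let $Z$ be a smooth connected hypersurface in a compact K\"ahler manifold
$(X,\omega_X)$. Let $\cX$ be the blow-up of $X\times\D$ along $Z\times\{0\}$, with
$E_1\simeq X$ and with exceptional divisor $E_2$. For small $e>0$, take a K\"ahler
form $\omega=\omega_X-e\Theta_2+dd^c|t|^2$, with a suitable metric on
$\mathcal O(E_2)$. Denote by $T$ the largest number such that the class
$\{\omega_X\}-T\{Z\}$ is pseudoeffective.

If $\Phi$ is $\omega$-psh, then $\Phi+e\ell_2+|t|^2-\nu_1(\Phi)\log|t|$ descends to an
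$\omega_X$-psh function near $X\times\{0\}$. Its generic Lelong numbers along
$X\times\{0\}$ and $Z\times\{0\}$ are $0$ and $y=e+\nu_2(\Phi)-\nu_1(\Phi)$.
Regularizing it and restricting to $X\times\{0\}$, we see that $0\le y\le T$. Every
such $y$ occurs: take the $\omega_X$-psh function $\max\{\psi,y\log|t|\}+e\log|t|$,
where $\psi$ is $\omega_X$-psh on $X$ and has Lelong number $T$ along $Z$. Hence
$$c=\max\{w_1e,\ (1-w_1)(T-e)\},\qquad
w_1=\frac{(\{\omega_X\}-e\{Z\})^n}{\{\omega_X\}^n}.$$

Now let $X$ be an abelian surface, $Z$ an ample curve, and $\omega_X\in c_1(H)$ for an
ample divisor $H$. Then $T$ is the smaller root of the equation $(H-TZ)^2=0$, and it is
irrational for suitable $H$ and $Z$ on the square of an elliptic curve
\cite[Section 2.3.B]{La}. As $e\to0$,
$$\frac{(1-w_1)(T-e)}{w_1e}\longrightarrow\frac{2T\,H\cdot Z}{H^2}
=1+\frac{T^2Z^2}{H^2}>1 .$$
So for small rational $e$ the family is polarized and $c=(1-w_1)(T-e)$ is irrational.
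\end{example}

\section{Open questions}\label{sec:open}

{\bf 1.} The proof of Theorem~\ref{theo:main} gives no estimate of the remainder
when $c>0$. {\sl Is the difference $C(X_t)-\frac cN\log\frac1{|t|}$ bounded?}

\medskip\noindent
{\bf 2.} Theorem~\ref{theo:bounded} holds for Hermitian forms, while
Section~\ref{sec:extr} uses the closedness of $\theta$ throughout. {\sl Is
Theorem~\ref{theo:main} true for Hermitian degenerations?}

\medskip\noindent
{\bf 3.} Over a base of higher dimension, Theorem~\ref{theo:main} applies along
holomorphic arcs. {\sl Is there an asymptotic formula that is uniform in a full
neighbourhood of a reducible fibre?}

\end{document}
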